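\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\mg}{mg}
\DeclareMathOperator{\cl}{cl}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}
\title{Coset enumeration and the number of generators of the fundamental group of random $2$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a small error, the minimum number of generators of a group given by a sparse triangular presentation with few short cycles. It is the size of the smallest contagious set of a bootstrap percolation on the generators. For a large class of sparse random $2$-complexes, this shows that an optimal discrete Morse function gives an asymptotically optimal generating set of the fundamental group.

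In particular, if $T_n$ is the $2$-dimensional determinantal hypertree on $n$ vertices, then with high probability $\pi_1(T_n)$ needs more than $\delta n^2$ generators, and all its subgroups with at most $\delta n^2$ generators are free. This disproves a conjecture of M\'esz\'aros. The same holds for uniform random hypertrees and for random $1$-out $2$-complexes. For the Linial--Meshulam complex with face probability $c/n$, where $c$ is a large constant, the number of generators has order $n^2/c^2$ up to a factor of $\log c$.
\end{abstract}

\section{Introduction}

Let $X$ be a connected $2$-dimensional simplicial complex on $n$ vertices. We are interested in $\mg(\pi_1(X))$, where $\mg$ denotes the smallest size of a generating set of a group. There are two elementary estimates for this number. Abelianization gives a lower bound. For an upper bound, start with a set $S$ of edges, and whenever two edges of a triangle of $X$ are present, add the third one. The final set is the \emph{closure} $\cl(S)$. We call $S$ \emph{contagious} if $\cl(S)$ contains every edge, and we write $m(X)$ for the smallest size of a contagious set. A contagious set forms a connected spanning graph whose fundamental group maps onto $\pi_1(X)$. Hence
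\begin{equation}\label{twobounds}
\mg(H_1(X,\mathbb{Z}))\le \mg(\pi_1(X))\le m(X)-n+1.
\end{equation}
The right hand side is also the least number of critical edges of a discrete Morse function on $X$ in the sense of Forman~\cite{Forman}.

The upper bound only takes into account generating sets that are made of edges. A general generating set may consist of arbitrarily long loops, so there are infinitely many candidates, and for a random complex they cannot be excluded by a union bound. We show that nevertheless the upper bound in \eqref{twobounds} is nearly sharp whenever few edges have large degree or lie on short cycles of triangles. This is a deterministic statement. To prove it, we follow a coset enumeration step by step, and show that the complexes built along the way always remain sparse. It reduces the study of $\mg(\pi_1(X))$ to a finite combinatorial problem, to which counting arguments apply.

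\subsection{The fundamental group of random complexes}

A \emph{hypertree} on $[n]=\{1,\dots,n\}$ is a $2$-complex $X$ with complete $1$-skeleton, $\binom{n-1}2$ triangles and finite $H_1(X,\mathbb{Z})$. The \emph{determinantal hypertree} $T_n$ takes the value $X$ with probability proportional to $|H_1(X,\mathbb{Z})|^2$, see Kalai~\cite{Kalai} and Lyons~\cite{Lyons}. We also consider three other models with complete $1$-skeleton. The first is the uniform random hypertree. The second is the \emph{$1$-out $2$-complex} $S_2(n,1)$ of Linial and Peled~\cite{LP19}, in which every edge independently selects a uniform triangle containing it. The third is the \emph{Linial--Meshulam complex} $X_2(n,p)$, in which the triangles appear independently with probability $p$.

Kahle and Newman~\cite{KN} showed that $\pi_1(T_n)$ is, with high probability, a hyperbolic group of cohomological dimension two. M\'esz\'aros~\cite[Corollary 3 and Theorem 4]{Mes} proved that $n^{-2}\mg(H_1(T_n,\mathbb{Z}))$ tends to zero in probability, and likewise for $S_2(n,1)$. Recently Jung~\cite{Jung} established the Cohen--Lenstra law for $H_1(T_n,\mathbb{Z})$ at each odd prime $p$, so $\dim H_1(T_n,\mathbb{F}_p)$ is even tight for these primes. M\'esz\'aros conjectured that $n^{-2}\mg(\pi_1(T_n))$ also tends to zero in probability \cite[Conjecture 9]{Mes}. We are not aware of any earlier lower bound on the typical value of $\mg(\pi_1(T_n))$ that tends to infinity. Our first theorem disproves the conjecture.

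\begin{theorem}\label{thmT}
There is a $\delta>0$ such that with high probability
\[\mg(\pi_1(T_n))>\delta n^2,\]
and every subgroup of $\pi_1(T_n)$ generated by at most $\delta n^2$ elements is free.
\end{theorem}

Only one property of $T_n$ is needed. Let $X_n$ be a random $2$-complex on $[n]$ with complete $1$-skeleton, and let $X_n(2)$ be its set of triangles. Adapting the terminology of~\cite{FKNP}, we say that $X_n$ is \emph{$c$-spread} if
\[\PP(F\subset X_n(2))\le (c/n)^{|F|}\qquad\text{for all }F\subset\binom{[n]}3.\]
Determinantal hypertrees, uniform hypertrees, $S_2(n,1)$ and $X_2(n,c/n)$ all satisfy this with a constant independent of $n$, see Lemma~\ref{spread}.

\begin{theorem}\label{thmspread}
For every $c>0$ there is a $\delta>0$ such that the following holds for any sequence $X_n$ of $c$-spread complexes.
\begin{enumerate}[(a)]
\item We have
\[\frac{m(X_n)-\mg(\pi_1(X_n))}{n^2}\to 0\quad\text{in probability.}\]
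\item With high probability, $\mg(\pi_1(X_n))>\delta n^2$, and every subgroup of $\pi_1(X_n)$ generated by at most $\delta n^2$ elements is free.
\end{enumerate}
\end{theorem}

Part (a) implies that discrete Morse theory finds an almost smallest model of the homotopy type of $X_n$.

\begin{corollary}\label{corcells}
If $X_n$ is a sequence of $c$-spread complexes, then the least number of cells in a CW complex homotopy equivalent to $X_n$ is $\chi(X_n)+2m(X_n)+o(n^2)$ in probability.
\end{corollary}

For $X_2(n,c/n)$, the homology already gives a lower bound of order $n^2$. However, the limit of $n^{-2}\dim H_1(X_2(n,c/n),\mathbb{R})$, computed by Linial and Peled~\cite{LP16}, decays exponentially in $c$. The number of generators decays only polynomially.

\begin{theorem}\label{thmLM}
For every large enough constant $c$, with high probability
\[\frac{10^{-6}}{c^2\log c}\le \frac{\mg(\pi_1(X_2(n,c/n)))}{n^2}\le\frac1{c^2}.\]
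\end{theorem}

\subsection{Generating sets of groups with triangular presentations}

A finite presentation $G=\langle E\mid\cR\rangle$ is \emph{triangular} if each relator has length three and involves three different generators. Its \emph{incidence graph} is the bipartite graph on $E\sqcup\cR$ in which a relator is joined to its three generators. A set $A\subset E$ is \emph{closed} if no relator has exactly two of its generators in $A$. Let $\cl(S)$ be the smallest closed set containing $S$. The sets $S$ and $\cl(S)$ generate the same subgroup of $G$. For $A\subset E$, let $\cR_A$ consist of the relators that only involve generators from $A$, and let $G_A=\langle A\mid\cR_A\rangle$. We do not assume that the map $G_A\to G$ is injective.

\begin{theorem}\label{thmdet}
Let $G=\langle E\mid\cR\rangle$ be a triangular presentation and let $k\ge2$ be an integer. Assume that $S_0\subset E$ contains every generator that occurs in more than $k$ relators, and meets every cycle of length less than $64k^8$ in the incidence graph. Then for every finitely generated subgroup $H$ of $G$, there is a set $S\subset E$ with
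\[|S|\le\mg(H)+|S_0|+\frac{|E|}k\]
such that $A=\cl(S)$ has the following properties.
\begin{enumerate}[(a)]
\item Every generator that represents an element of $H$ belongs to $A$.
\item If $G_A$ is free, then $H$ is free.
\end{enumerate}
\end{theorem}

The incidence graph of a simplicial complex joins each triangle to its three edges.

\begin{corollary}\label{cordet}
Let $X$ be a connected $2$-complex with $n$ vertices and edge set $E$, and let $k\ge2$ be an integer. Assume that $S_0\subset E$ contains every edge lying in more than $k$ triangles, and meets every cycle of length less than $64k^8$ in the incidence graph. Then
\[m(X)-|S_0|-\frac{|E|}k\le\mg(\pi_1(X))+n-1\le m(X).\]
\end{corollary}

The idea of representing a generating set by a labelled graph and folding it is due to Stallings~\cite{Stallings}. Arzhantseva and Ol'shanskii~\cite{AO} combined it with an extremal choice of the graph to prove that in a generic group with a fixed number $d$ of generators and a fixed number of long relators, all subgroups with fewer than $d$ generators are free. Their theorem is the model for Theorem~\ref{thmT}, but here the relators have length three and the number of generators grows. Our proof also borrows the folding of $2$-complexes and the use of their Euler characteristic from \cite{MW,LW}, and folding relative to a vertex group from the theory of graphs of groups~\cite{KWM}. The process that we follow is a form of Todd--Coxeter enumeration~\cite{TC}. The main new step is Lemma~\ref{gap}, which keeps this process sparse. A recent preprint of OpenAI~\cite{OpenAI} gives a related separation for cost, the measured analogue of $\mg$: it constructs a group of cost one whose Bernoulli action has cost greater than one. We do not use the results of these papers.

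\subsection{Open questions}

The constant $\delta$ given by our proof is very small, and we do not prove that the normalized number of generators converges. By Theorem~\ref{thmspread}, the following is now purely a question about contagious sets.

\begin{conjecture}
The sequence $n^{-2}\mg(\pi_1(T_n))$ converges in probability to a constant.
\end{conjecture}

We expect that the logarithm in Theorem~\ref{thmLM} can be removed. Babson, Hoffman and Kahle~\cite{BHK} proved that $X_2(n,n^{-\alpha})$ becomes simply connected at $\alpha=1/2$. Theorem~\ref{thmLM} suggests what happens before this point.

\begin{conjecture}
For $1/2<\alpha<1$, with high probability $\mg(\pi_1(X_2(n,n^{-\alpha})))=n^{2\alpha+o(1)}$.
\end{conjecture}

In this range the degrees are too large compared to the lengths of the cycles for Theorem~\ref{thmdet} to be useful.

\section{Preliminaries}

\subsection{The presentation of a complex}\label{secpres}

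Let $X$ be a connected $2$-complex on $[n]$. Take a generator $a_{uv}$ for each edge $u<v$, and a relator $a_{uv}a_{vw}a_{uw}^{-1}$ for each triangle $u<v<w$. This triangular presentation has the same incidence graph and the same closure operation as $X$. Its group $G$ is the fundamental group of the space obtained from $X$ by identifying all the vertices. Thus,
\begin{equation}\label{freeprod}
G\cong\pi_1(X)*F_{n-1},
\end{equation}
where $F_j$ is the free group of rank $j$.

\begin{proof}[Proof of Corollary~\ref{cordet} from Theorem~\ref{thmdet}]
Take $H=G$. By part (a), the set $S$ is contagious, and $\mg(G)\le\mg(\pi_1(X))+n-1$ by \eqref{freeprod}. This gives the first inequality. The second one is \eqref{twobounds}.
\end{proof}

\subsection{Spread complexes}

\begin{lemma}\label{spread}
For $n\ge4$, the determinantal hypertree is $3$-spread, the uniform hypertree is $3\ee$-spread, $S_2(n,1)$ is $6$-spread, and $X_2(n,c/n)$ is $c$-spread.
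\end{lemma}
\begin{proof}
By symmetry, each triple belongs to either kind of random hypertree with probability $\binom{n-1}2/\binom n3=3/n$. The set $T_n(2)$ is a determinantal process with a positive semidefinite kernel~\cite{Lyons}, so the first claim follows from Hadamard's inequality.

Let $X$ be a uniform hypertree. Hypertrees are the bases of the matroid of triangle boundaries over $\mathbb{Q}$. Anari, Oveis Gharan and Vinzant~\cite{AOV} proved that the basis generating polynomial of any matroid is log-concave on the positive orthant. Bounding the logarithm by its tangent plane at the all ones vector, we get
\[\EE\prod_{\sigma\in X(2)}z_\sigma\le\exp\Big(\frac3n\sum_\sigma(z_\sigma-1)\Big)\]
for all positive $z$. Choose $z_\sigma=n/3$ on $F$ and $z_\sigma=1$ elsewhere. Then $(n/3)^{|F|}\PP(F\subset X(2))\le\ee^{|F|}$.

If $S_2(n,1)$ contains $F$, then the members of $F$ were selected by distinct edges. This has probability at most $(3/(n-2))^{|F|}$. The last claim is clear.
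\end{proof}

\begin{lemma}\label{exceptional}
Let $X_n$ be $c$-spread and fix $k\ge2$. Let $S_0$ consist of the edges that lie in more than $k$ triangles, or on a cycle of length less than $64k^8$ in the incidence graph. Then
\[\EE|S_0|\le\frac ck\binom n2+O_{c,k}(n).\]
\end{lemma}
\begin{proof}
An edge lies in at most $c$ triangles on average, so Markov's inequality accounts for the first term. Consider a cycle of the incidence graph that passes through $\ell$ triangles. The first $\ell-1$ of them cover at most $\ell+1$ vertices. They also cover two edges, and so all the vertices, of the last one. Hence the expected number of such cycles is $O(n^{\ell+1}(c/n)^\ell)=O(n)$.
\end{proof}

\section{The proofs of the results on random complexes}

In this section we assume Theorem~\ref{thmdet}. Its proof is given in Section~\ref{secdet}.

\subsection{Small subcomplexes}

An edge is \emph{free} in a set $Z$ of triangles if it lies in exactly one member of $Z$. For the Linial--Meshulam complex, part (b) of the next lemma is due to Aronshtam, Linial, {\L}uczak and Meshulam~\cite[Theorem 4.1]{ALLM}. We adapt their exploration with heavy and light vertices so that it gives part (a) too.

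\begin{lemma}\label{small}
For every $c>0$ there are $0<\varepsilon\le1/10$ and $0<\eta\le1/7$ with the following property. If $X_n$ is $c$-spread, then with high probability every nonempty $Z\subset X_n(2)$ with $|Z|\le\eta n^2$
\begin{enumerate}[(a)]
\item covers at least $(1+\varepsilon)|Z|$ edges, and
\item has a free edge or contains the boundary of a tetrahedron.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C=2\ee^3c$. Choose $\varepsilon\le1/10$ with $C\sqrt{3\varepsilon}\le1/4$, and then $\eta\le1/7$ with $C(7\eta)^{\varepsilon/2}\le1/4$. It is enough to consider sets $Z$ that are connected through shared edges, since different components cover disjoint sets of edges. Call such a set of $t\le\eta n^2$ triples \emph{bad} if it has no free edge or covers fewer than $(1+\varepsilon)t$ edges. We first count the bad sets.

A bad set $Z$ covers $M\le3t/2$ edges. Let $D=\sqrt{3t}$. A vertex is \emph{heavy} if it lies in more than $D$ of these edges, and \emph{light} otherwise. There are at most $D$ heavy vertices. Starting from one triangle of $Z$, we explore $Z$ as follows. An edge is \emph{known} if it lies in a triangle that we have already found. At each step, we take the lexicographically first unexamined triple that contains a known edge, and ask whether it belongs to $Z$. Eventually we find all of $Z$. Each query gets a type at the time when it is made.
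\begin{itemize}
\item Type 1: the triple has a heavy vertex whose opposite edge is known, or a light vertex such that both edges of the triple at this vertex are known. This includes all the triples with three known edges.
\item Type 2: the query is not of type 1, and exactly two edges are known. Then these edges meet at a heavy vertex, and the other two vertices are light.
\item Type 3: the query is not of type 1, and exactly one edge is known. Then the opposite vertex is light.
\end{itemize}
There are at most $Mn\le2tn$ queries in total, and at most $MD+MD\le3tD$ of type 1. Let $a_i$ be the number of positive answers of type $i$, so $t=1+a_1+a_2+a_3$. An edge is \emph{new} for the first triangle found that contains it, and \emph{old} for the later ones.

Assume that $Z$ has no free edge. Then each edge is new once and old at least once. Apply this to the edges with two light endpoints. Among these edges, a triangle of type 2 has one new and no old edge, and a triangle of type 3 has at least as many new edges as old ones. Therefore $a_2\le3a_1$. Applying the same observation to all the edges, we get $3+a_3\le a_2+3a_1$. It follows that $t\le10a_1$, and so $a_1\ge\varepsilon t$.

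Consequently, if $a_1<\varepsilon t$, then $3+a_2+2a_3\le M<(1+\varepsilon)t$. This gives $a_3+2<2\varepsilon t$ and $a_2\ge t/2$. An edge with a heavy endpoint is never new for a triangle of type 2, so there are at most $3+2a_1+2a_3\le6\varepsilon t$ such edges. Every query of type 2 contains one of them, and it is also determined by its two known edges. So in this case there are at most $\min(6\varepsilon tn,2t^2)$ queries of type 2.

There are at most $n^{2D+7}$ choices for the first triangle, the set of heavy vertices and $(a_1,a_2,a_3)$. Given these, $Z$ is determined by the positions of the positive answers among the queries of each type. If there are at most $q_i$ queries of type $i$, then the number of possibilities is at most
\[\prod_{i=1}^3\frac{q_i^{a_i}}{a_i!}\le\ee^{3t}\prod_{i=1}^3(q_i/t)^{a_i}.\]
We use the bound on type 1 queries when $a_1\ge\varepsilon t$, the bound on type 2 queries when $a_1<\varepsilon t$, and the bound $2tn$ for the other types. As $(3D/2n)^2\le7t/n^2\le1$, the expected number of bad sets of size $t$ in $X_n$ is at most
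\begin{equation}\label{firstmoment}
n^{2D+7}C^t\left((7t/n^2)^{\varepsilon t/2}+\min(3\varepsilon,t/n)^{t/2}\right).
\end{equation}
Choose $t_0$ such that $2\sqrt{3t}+7\le\varepsilon t/4$ for all $t\ge t_0$, and let $n$ be large. For $t_0\le t\le\sqrt n$, the quantity \eqref{firstmoment} is at most $2(Cn^{-\varepsilon/4})^t$. For $\sqrt n\le t\le\eta n^2$, we have $n^{2D+7}\le2^t$, so it is at most $2^{1-t}$. Thus, with high probability there is no bad set with $t_0\le t\le\eta n^2$.

Finally, by the first moment method, with high probability every set $Z$ of $t<t_0$ triangles of $X_n$ covers $v\ge t$ vertices. A set that is connected through shared edges covers at least $2v-3$ edges. Since $v\ge3$, and $v\ge4$ for $t\ge2$, we have $2v-3\ge5t/4$. This gives (a). If $Z$ has no free edge, then each of its vertex links has minimum degree at least two, and so has at least three edges. Then $v\ge t$ forces every link to be a $3$-cycle, and $Z$ is the boundary of a tetrahedron.
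\end{proof}

\begin{lemma}\label{smallclosure}
Assume that $n$ is large and the conclusion of Lemma~\ref{small} holds. Let $N=\lfloor\eta n^2\rfloor$, and let $S$ be a set of at most $\varepsilon N/2$ edges. Then $S$ is not contagious, and $G_{\cl(S)}$ is free.
\end{lemma}
\begin{proof}
The first $j$ steps of the closure process use $j$ distinct triangles, which cover at most $|S|+j$ edges. If $j\le N$, then Lemma~\ref{small}(a) gives $j\le|S|/\varepsilon\le N/2$. Hence the process stops after at most $N/2$ steps, and $A=\cl(S)$ has at most $N<\binom n2$ edges. Using Lemma~\ref{small}(a) again, $A$ spans fewer than $N$ triangles.

By Lemma~\ref{small}(b), we can now remove the relators of $G_A$ one at a time without changing the group. If an edge is free, we remove this generator together with its relator. If there is a tetrahedron, we remove one of its four relators, which follows from the other three.
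\end{proof}

\subsection{The proofs of Theorem~\ref{thmT} and Theorem~\ref{thmspread}}

By Lemma~\ref{spread}, it is enough to prove Theorem~\ref{thmspread}. For $k\ge2$, let $S_0$ be as in Lemma~\ref{exceptional}, and let $\Delta_{n,k}=|S_0|+\binom n2/k+n$. For any $\theta>0$, Markov's inequality gives
\begin{equation}\label{errorterm}
\limsup_{n\to\infty}\PP(\Delta_{n,k}>\theta n^2)\le\frac{c+1}{2k\theta}.
\end{equation}
By Corollary~\ref{cordet}, we have $0\le m(X_n)-\mg(\pi_1(X_n))\le\Delta_{n,k}$. Since $k$ is arbitrary, part (a) follows.

For part (b), let $\delta=\varepsilon\eta/5$, which does not depend on $k$. Assume that $n$ is large, the conclusion of Lemma~\ref{small} holds, and $\Delta_{n,k}\le\delta n^2$. Let $G$ be the group from Section~\ref{secpres}, and let $H$ be a subgroup of $G$ with $\mg(H)\le\delta n^2+n$. The set $S$ given by Theorem~\ref{thmdet} has size at most $2\delta n^2\le\varepsilon N/2$. By Lemma~\ref{smallclosure} and the two parts of Theorem~\ref{thmdet}, $H$ is a proper subgroup of $G$, and it is free. In view of \eqref{freeprod}, both statements of part (b) hold on this event. Letting $k\to\infty$ in \eqref{errorterm} finishes the proof.

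\subsection{The proof of Corollary~\ref{corcells}}

The number of cells of a finite CW complex is its Euler characteristic plus twice the number of its odd dimensional cells. So any model of $X_n$ has at least $\chi(X_n)+2\mg(\pi_1(X_n))$ cells.

Take a smallest contagious set $S$. The $1$-skeleton, together with the triangles used in the closure process, collapses onto $S$. So this subcomplex is homotopy equivalent to a wedge of $m(X_n)-n+1$ circles. Attaching the other triangles to this wedge gives a model with $\chi(X_n)+2(m(X_n)-n+1)$ cells. Now apply Theorem~\ref{thmspread}(a).

\subsection{The proof of Theorem~\ref{thmLM}}

Let $p=c/n$ and $X=X_2(n,p)$. By Theorem~\ref{thmspread}(a) and \eqref{twobounds}, the theorem follows from the next two lemmas. In the first one, the truncation of the weights is the device of Kahn and Szemer\'edi~\cite{FKS}.

\begin{lemma}
Let $c$ be large and $\beta=2\cdot10^{-6}/(c^2\log c)$. Then $m(X)>\beta n^2$ with high probability.
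\end{lemma}
\begin{proof}
Let $\lambda=1/(250p)$, and fix a set $S$ of $\lfloor\beta n^2\rfloor\le\lambda^2/2$ edges. We identify a graph with its adjacency matrix, and write $\|\cdot\|$ for the operator norm. Note that $\|S\|\le\sqrt{2|S|}\le\lambda$.

Start with $A=S$. At step $i$, examine the first unexamined triple that has exactly two edges in $A$. Let $\tau_i$ be its third edge, and let $\xi_i$ be the indicator of the event that the triple is in $X$. If $\xi_i=1$, add $\tau_i$ to $A$. Stop when $\|A\|\ge10\lambda$, or when there is no triple to examine. From now on $A$ denotes the final graph. One edge changes the norm by at most one, and $\|K_n\|=n-1$. So if $S$ is contagious and $n$ is large, then $10\lambda\le\|A\|\le11\lambda$.

Fix a nonnegative unit vector $x\in\mathbb{R}^n$. For an edge $\tau=uv$, let $w(\tau)=x_ux_v$. Let $w'(\tau)=w(\tau)$ if $w(\tau)\le1/\lambda$, and $w'(\tau)=0$ otherwise. Since $\sum_\tau w(\tau)^2\le1/2$, we have
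\[\sum_\tau(w(\tau)-w'(\tau))\le\frac\lambda2\qquad\text{and}\qquad\sum_{\tau\in S}w(\tau)\le\sqrt{|S|/2}\le\frac\lambda2.\]
Given the past, $\xi_i$ is a Bernoulli variable with mean $p$, and $1+p(\ee^\theta-1)\le\ee^{2p\theta}$ for $0\le\theta\le1$. Thus $\exp(\lambda\sum_{i\le j}(\xi_i-2p)w'(\tau_i))$ is a supermartingale in $j$. It follows that with probability at least $1-\ee^{-\lambda^2}$,
\[\sum_i\xi_iw'(\tau_i)\le\lambda+2p\sum_iw(\tau_i).\]
Different steps correspond to different paths of length two in $A$, so $2\sum_iw(\tau_i)\le x^TA^2x\le\|A\|^2$. Combining these estimates, we get
\begin{equation}\label{quadform}
x^TAx=2\sum_{\tau\in A}w(\tau)\le4\lambda+2p\|A\|^2.
\end{equation}

The set of nonnegative unit vectors has a $1/4$-net of size at most $9^n$. Since $A$ has a nonnegative top eigenvector, some $x$ in the net satisfies $x^TAx\ge\|A\|/2$. So if \eqref{quadform} holds on the whole net and $S$ is contagious, then
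\[10\lambda\le\|A\|\le8\lambda+484p\lambda^2<10\lambda,\]
which is impossible. Thus, $S$ is contagious with probability at most $9^n\exp(-1.6\cdot10^{-5}n^2/c^2)$. For large $c$, the number of choices for $S$ is at most $(\ee/\beta)^{\beta n^2}\le\exp(6\cdot10^{-6}n^2/c^2)$. A superset of a contagious set is contagious, so the union bound gives the lemma.
\end{proof}

\begin{lemma}
If $c$ is large, then $m(X)\le n^2/c^2$ with high probability.
\end{lemma}
\begin{proof}
Fix a set $Q$ of $\lfloor n/(2c^2)\rfloor$ vertices, and let $S$ consist of the edges that meet $Q$. Mark an edge disjoint from $Q$ if it forms a triangle of $X$ with a vertex of $Q$. Marked edges are in $\cl(S)$. The marks are independent of each other and of the complex induced on $[n]\setminus Q$, and their probability tends to $q_0=1-\ee^{-1/(2c)}$.

Let $c'=c-1/(2c)\ge0.9c$. In the incidence graph of the induced complex, any neighborhood of fixed radius of a given edge converges in distribution to that of the random tree in which an edge has a Poisson$(c')$ number of child triangles, each with two child edges, see \cite{ALLM,LP16}. Therefore, for every fixed $j$, the given edge is in $\cl(S)$ with probability at least $q_j-o(1)$, where
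\[q_{j+1}=1-\exp\left(-\frac1{2c}-c'q_j^2\right).\]
The sequence $q_j$ increases to a fixed point $q>0$. By the inequality of arithmetic and geometric means, $\frac1{2c}+c'q^2\ge\frac43q$. Hence $q\ge1-\ee^{-4q/3}\ge\frac43q-\frac89q^2$, that is, $q\ge3/8$. The fixed point equation now gives $1-q\le\ee^{-c/8}$. Adding to $S$ all the edges outside $\cl(S)$, we see that
\[\limsup_{n\to\infty}\frac{\EE\, m(X)}{n^2}\le\frac1{2c^2}+\frac{\ee^{-c/8}}2<\frac1{c^2}.\]
Adding or deleting a triangle changes $m(X)$ by at most one. So by the Efron--Stein inequality, the variance of $m(X)$ is at most $p\binom n3=O(n^2)$, and the lemma follows.
\end{proof}

\section{The proof of Theorem~\ref{thmdet}}\label{secdet}

Throughout this section, let
\[L=4k^4\qquad\text{and}\qquad g=32k^8.\]
We first choose $S$ by minimizing a potential. This choice forces all graphs that represent an optimal generating set relative to $A=\cl(S)$ to be sparse. We then add triangles to such a graph and fold, one step at a time. One step can violate sparsity only slightly, and we show that a slight violation is impossible. So sparsity is never lost. In particular, a loop labelled by a generator outside $A$ never appears at the base vertex, and this will give part (a).

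\subsection{The choice of $S$}

For $S\subset E$, let $r(S)$ be the least number of elements of $G$ that together with $S$ generate a subgroup containing $H$. Among the sets $S\supset S_0$, choose one that minimizes
\[\Phi(S)=|S|+r(S)-\frac{|\cl(S)|}k.\]
Then $|S|-|E|/k\le\Phi(S)\le\Phi(S_0)\le|S_0|+\mg(H)$, so $S$ has the required size. We fix
\[A=\cl(S),\qquad r=r(S),\qquad K=G_A.\]
By the minimality of $\Phi(S)$, for all $S'\subset E\setminus A$ we have
\begin{equation}\label{minimality}
|\cl(S\cup S')\setminus A|\le k\left(|S'|+r(S\cup S')-r\right).
\end{equation}

The generators in $A$ and the relators in $\cR_A$ are called \emph{inner}, and the others are called \emph{outer}. Since $A$ is closed, an outer relator involves two or three outer generators. We call it \emph{short} or \emph{long} accordingly. Let $B$ be the subgraph of the incidence graph induced by the outer generators and the outer relators. As $S_0\subset A$, the girth of $B$ is at least $2g$, and every generator has degree at most $k$ in $B$.

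\begin{lemma}\label{shorttrees}
After deleting the long relators from $B$, each component is a tree that contains at most $k$ generators.
\end{lemma}
\begin{proof}
If $a$ is a generator in a component, then all the generators of that component belong to $\cl(S\cup\{a\})\setminus A$. By \eqref{minimality}, this set has at most $k$ elements. A cycle would contain at least $g>k$ generators.
\end{proof}

\subsection{Labelled complexes}

For a finite set $W$, let $\Omega_W=\{o\}\sqcup(W\times K)$. The group $K$ acts on $\Omega_W$ from the right, fixing $o$. The free orbits $\{w\}\times K$ are called \emph{blocks}, and we identify them with the elements of $W$. For each $x\in\Omega_W$ and $a\in A$, draw an \emph{inner edge} labelled $a$ from $x$ to $xa$. An edge labelled $a$ \emph{reads} $a$ when it is traversed forwards and $a^{-1}$ when it is traversed backwards. For each $x\in\Omega_W$ and $R\in\cR_A$, attach a $2$-cell along the closed path that starts at $x$ and reads $R$. We obtain the presentation complex of $K$ at $o$, and a copy of its universal cover on each block.

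A \emph{labelled complex} $Y$ is obtained from this space by adding
\begin{itemize}
\item finitely many directed \emph{outer edges} between points of $\Omega_W$, each labelled by an outer generator, with loops and parallel edges allowed, and
\item finitely many \emph{triangles}, each labelled by an outer relator $R$ and attached along a closed path that reads $R$.
\end{itemize}
In this section, the word triangle only refers to these last cells. A triangle is short or long according to its label, so it has two or three distinct outer edges. A labelled complex without triangles is a \emph{labelled graph}. Let $e(Y)$ and $t(Y)$ be the numbers of outer edges and triangles, and let
\[\rho(Y)=e(Y)-t(Y)-|W|.\]
Reading the labels gives a homomorphism $\pi_1(Y,o)\to G$. Since the blocks span simply connected complexes, a connected labelled graph $\Gamma$ satisfies
\begin{equation}\label{graphgroup}
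\pi_1(\Gamma,o)\cong K*F_{\rho(\Gamma)},
\end{equation}
and the factor $K$ maps onto the subgroup of $G$ generated by $A$.

A \emph{morphism} of labelled complexes consists of a $K$-equivariant map of the vertex sets that fixes $o$, and maps on the outer edges and on the triangles that preserve labels and attaching maps. It extends naturally to the inner cells, and the induced map of fundamental groups commutes with the homomorphisms to $G$.

We say that $Y$ is \emph{admissible} if
\begin{enumerate}[\hspace{20pt}(i)]
\item $Y$ is connected, and the image of $\pi_1(Y,o)$ in $G$ contains $H$;
\item $\rho(Y)\le r$;
\item no outer edge lies in two triangles with the same label.
\end{enumerate}
Admissible graphs exist. Indeed, take $r$ words as in the definition of $r(S)$. By the minimality of $r$, each contains an outer letter. A word with $\ell$ outer letters can be realized as a closed path at $o$ using $\ell$ new outer edges and $\ell-1$ new blocks.

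For $U\subset W$, let $Y[U]$ be the labelled complex induced by $Y$ on $\Omega_U$. Note that it always contains $o$. When $Y$ is clear from the context, we write $e(U)=e(Y[U])$ and $t(U)=t(Y[U])$. We say that $Y$ is \emph{sparse} if
\[e(U)\le L|U|\qquad\text{for all }U\subset W.\]
For $U=\emptyset$, this says that there is no outer loop at $o$.

\begin{lemma}\label{graphs}
If $\Gamma$ is an admissible graph, then $\rho(\Gamma)=r$, and $e(U)\le k|U|$ for all $U\subset W$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{graphgroup} and the definition of $r$. Let $S'$ be the set of labels of the outer edges of $\Gamma[U]$. Send all of $\Omega_U$ to $o$. This is a morphism, and it turns these $e(U)$ edges into loops at $o$. Deleting the loops leaves a connected labelled graph with $\rho=r+|U|-e(U)$. The image of its fundamental group, together with $S'$, generates a subgroup containing $H$. So $r(S\cup S')\le r+|U|-e(U)$, and \eqref{minimality} gives
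\[|S'|\le k\left(|S'|+|U|-e(U)\right).\]
Since $|S'|\le e(U)$, we get $ke(U)\le(k-1)e(U)+k|U|$.
\end{proof}

\subsection{Links and collapses}

Let $Y$ be admissible. By (iii), the labelling is a locally injective map from the incidence graph of the outer edges and triangles of $Y$ to $B$. Hence this incidence graph has girth at least $2g$, and every outer edge lies in at most $k$ triangles.

Every outer edge has two \emph{ends}, even if it is a loop. When we go around a triangle, the end through which we leave an outer edge and the end through which we enter the next outer edge lie in the same $K$-orbit. We say that they are joined by a \emph{corner} of the triangle. A short triangle has two corners and a long one has three. The \emph{link} of a block is the graph whose vertices are the ends and whose edges are the corners lying in that block.

The two ends of a corner belong to different outer edges, and two corners that share an end belong to different triangles. So a cycle of length $\ell$ in a link gives a closed non-backtracking walk of length $2\ell$ in the incidence graph. Therefore,
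\begin{equation}\label{linkgirth}
\text{the link of every block has girth at least }g.
\end{equation}

If an outer edge lies in exactly one triangle, then deleting both of them is called a \emph{collapse}. A collapse is a deformation retraction. It preserves $W$, $\rho$ and admissibility.

\begin{lemma}\label{collapse}
Let $Y$ be admissible and $U\subset W$. Assume that $e(U\cup U')-e(U)<g|U'|/2$ for all nonempty $U'\subset W\setminus U$. Then all the triangles outside $Y[U]$ can be removed by collapses that leave $Y[U]$ intact.
\end{lemma}
\begin{proof}
Perform such collapses as long as possible, and assume that a nonempty set $\mathcal{T}$ of triangles outside $Y[U]$ remains. Then every outer edge of these triangles that is not in $Y[U]$ lies in at least two members of $\mathcal{T}$. Let $U'$ be the set of blocks outside $U$ that contain a corner of a member of $\mathcal{T}$. It is nonempty. In the link of any $w\in U'$, the corners of $\mathcal{T}$ form a subgraph of minimum degree at least two. By \eqref{linkgirth}, this subgraph has at least $g$ vertices. These are ends of outer edges that belong to $Y[U\cup U']$ but not to $Y[U]$. Thus, $e(U\cup U')-e(U)\ge g|U'|/2$, a contradiction.
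\end{proof}

The next lemma shows that in a nearly sparse complex, a fixed proportion of the outer edges survives all collapses.

\begin{lemma}\label{euler}
Let $Y$ be admissible, and assume that $e(U)\le2L|U|$ for all $U\subset W$. Then
\[e(U)\le4k^3\left(e(U)-t(U)\right)\qquad\text{for all }U\subset W.\]
\end{lemma}
\begin{proof}
Fix $U$ and let $d=e(U)-t(U)$. All the edges, triangles and links in this proof are taken in $Y[U]$. A block is \emph{big} if its link has at least $g$ vertices. Let $U^*$ be the set of big blocks, so $|U^*|\le2e(U)/g$. An end or a corner is \emph{big} if it lies in a big block or at $o$, and \emph{small} otherwise. For $i=0,1,2$, let $e_i$ be the number of outer edges with exactly $i$ big ends. Then
\begin{equation}\label{etwo}
e_2=e(U^*)\le\frac{4L}g\,e(U)=\frac{e(U)}{2k^4}.
\end{equation}

Call two outer edges equivalent if they are connected by a chain of short triangles. The incidence graph of an equivalence class and its short triangles is connected, and it maps locally injectively to one of the trees in Lemma~\ref{shorttrees}. Such a map is injective. Thus, a class has $j\le k$ edges and exactly $j-1$ short triangles. Equivalent edges have the same number of big ends. Let $b_i$ be the number of classes where this number is $i$, and let $b=b_0+b_1+b_2$. Then $e_i\le kb_i$. For $i=0,1,2,3$, let $t_i$ be the number of long triangles with exactly $i$ big corners. We have
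\[d=b-(t_0+t_1+t_2+t_3).\]

By \eqref{linkgirth}, the links of the blocks in $U\setminus U^*$ are forests. So the number of small corners is at most the number $2e_0+e_1$ of small ends. The short triangles have $2(e_0-b_0)+(e_1-b_1)$ small corners. Therefore,
\begin{equation}\label{forest}
3t_0+2t_1+t_2\le2b_0+b_1.
\end{equation}
As every outer edge lies in at most $k$ triangles, we also have
\[2t_1\le ke_1\le k^2b_1\qquad\text{and}\qquad t_2+3t_3\le ke_2.\]
Combining these with \eqref{forest}, we obtain
\begin{align*}
2d&\ge b_1+t_0-t_2-2t_3\ge b_1-ke_2,\\
3d&\ge b-t_1-2t_2-3t_3\ge b-\frac{k^2}2b_1-2ke_2.
\end{align*}
Substituting the first inequality into the second and using $k\ge2$, we get $b\le(3+k^2)d+k^3e_2$. By \eqref{etwo},
\[e(U)\le kb\le k(3+k^2)d+\frac{e(U)}2.\]
Hence $d\ge0$, and $e(U)\le2k(3+k^2)d\le4k^3d$.
\end{proof}

\begin{lemma}\label{gap}
Let $Y$ be admissible, and assume that
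\[e(U)\le L(|U|+1)\qquad\text{for all }U\subset W.\]
Then $Y$ is sparse, and it collapses to an admissible graph. In particular, $\rho(Y)=r$.
\end{lemma}
\begin{proof}
For nonempty $U$, we have $e(U)\le2L|U|<g|U|/2$. So by Lemma~\ref{collapse}, we can remove all the triangles outside $Y[\emptyset]$. The complex $Y[\emptyset]$ has at most $L<g$ outer edges, so its incidence graph is a forest. Triangles have degree at least two in this forest. Thus, as long as a triangle remains, some outer edge is a leaf, and we can continue collapsing. This shows that $Y$ collapses to an admissible graph, and so $\rho(Y)=r$ by Lemma~\ref{graphs}.

A collapse in $Y[\emptyset]$ leaves at least one outer edge of the deleted triangle in place. So if $e(\emptyset)>0$, then the final graph has an outer loop at $o$, which contradicts Lemma~\ref{graphs}. Hence $e(\emptyset)=0$, and $Y$ satisfies the assumption of Lemma~\ref{euler}.

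Now choose $U\subset W$ that maximizes $e(U)-L|U|$ in $Y$. Then $e(U\cup U')-e(U)\le L|U'|$ for all $U'\subset W\setminus U$. Starting again from $Y$, use Lemma~\ref{collapse} to remove the triangles outside $Y[U]$ while keeping $Y[U]$ intact. The resulting complex still satisfies the assumption of the present lemma, so by the first paragraph, it collapses to an admissible graph $\Gamma$. Each of these last $t(U)$ collapses deletes an outer edge of $Y[U]$. By Lemma~\ref{graphs},
\[e(U)-t(U)=e(\Gamma[U])\le k|U|.\]
Lemma~\ref{euler} now gives $e(U)\le4k^4|U|=L|U|$. By the choice of $U$, the complex $Y$ is sparse.
\end{proof}

\subsection{Coset enumeration}

A labelled complex is \emph{folded} if no two distinct outer edges with the same label have the same tail or the same head. The inner edges always have this property. So in a folded complex, a path is determined by the word it reads and by its vertex at any one given position.

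We now define a \emph{fold}. Let $Y$ be admissible. Let $f$ and $f'$ be distinct outer edges, traversed so that they start at the same vertex and read the same letter, and let $x$ and $x'$ be the vertices where they end. Assume that no triangle containing $f$ has the same label as a triangle containing $f'$. First we identify $x$ with $x'$:
\begin{itemize}
\item if $x=x'$, we do nothing;
\item if $x$ and $x'$ lie in two different blocks, we identify these blocks by the $K$-equivariant bijection that takes $x$ to $x'$;
\item otherwise exactly one block meets $\{x,x'\}$, and we send this whole block to $o$.
\end{itemize}
Then we identify $f$ with $f'$. No other outer edges and no triangles are identified. We obtain an admissible complex $Y'$ and a morphism $Y\to Y'$. In the first case $\rho(Y')=\rho(Y)-1$. In the other two cases $\rho(Y')=\rho(Y)$, and $Y'$ has one block fewer than $Y$. For any set $U'$ of blocks of $Y'$, the preimage of $\Omega_{U'}$ is $\Omega_U$ for some $U$ with $|U|\le|U'|+1$. So if $Y$ is sparse, then Lemma~\ref{gap} applies to $Y'$. It gives $\rho(Y')=r$, which excludes the first case. We have proved the following.

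\begin{lemma}\label{fold}
A fold of a sparse admissible complex reduces the number of blocks by one, and the result collapses to an admissible graph.
\end{lemma}

Let $R$ be an outer relator, and let $s_1s_2s_3$ be a cyclic rotation of $R$ in which the letter $s_3$ is outer. A path that reads $s_1s_2$ is called a \emph{wedge} for $R$. It is \emph{filled} if it is part of the boundary of a triangle labelled $R$. A labelled complex is \emph{complete} if it is admissible, sparse and folded, and all its wedges are filled.

\begin{lemma}\label{completion}
Every admissible graph $\Gamma$ has a morphism to a complete complex.
\end{lemma}
\begin{proof}
We use induction on the number of blocks. By Lemma~\ref{graphs}, $\Gamma$ is sparse. If it is not folded, we perform a fold, and apply Lemma~\ref{fold} and the induction hypothesis.

Assume that $\Gamma$ is folded. Consider the folded, sparse and admissible complexes that contain $\Gamma$ and have the same set $W$ of blocks. They have at most $kL|W|$ triangles. Let $Y$ be one with the most triangles. If all its wedges are filled, we are done. Otherwise, let $P$ be an unfilled wedge for a relator $R$, going from $x$ to $y$ and reading $s_1s_2$. We claim that
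\begin{itemize}
\item[$(*)$] no triangle of $Y$ labelled $R$ contains an outer edge of $P$, or an edge that reads $s_3$ and starts at $y$, or an edge that reads $s_3$ and ends at $x$.
\end{itemize}
Indeed, the position of an edge in such a triangle is determined by its label. Since $Y$ is folded, the boundary of the triangle would contain $P$.

Let $Y^+$ be obtained from $Y$ by adding a new outer edge $f$ that reads $s_3$ from $y$ to $x$, and a triangle labelled $R$ along $P$ and $f$. By $(*)$, the complex $Y^+$ is admissible. It has only one outer edge more than $Y$, so it is sparse by Lemma~\ref{gap}. By the choice of $Y$, it is not folded. Thus, $Y$ has an edge $f'$ that reads $s_3$, and starts at $y$ or ends at $x$. By $(*)$, we can fold $f$ and $f'$, after reversing both if necessary. Let $Y'$ be the result. By Lemma~\ref{fold}, it collapses to an admissible graph $\Gamma'$ with fewer blocks than $\Gamma$. By induction, $\Gamma'$ has a morphism to a complete complex $Z$.

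This morphism extends to $Y'$. To see this, undo the collapses one by one. Each step adds an outer edge and a triangle along a wedge. The image of the wedge is filled in $Z$, so we can send the new triangle to the filling triangle, and the new edge to its third side. The composition $\Gamma\to Y^+\to Y'\to Z$ is the required morphism.

If there are no blocks, then Lemma~\ref{fold} shows that no fold can occur, so the argument also covers the base case.
\end{proof}

\begin{lemma}\label{enumeration}
Let $\Gamma$ be an admissible graph and let $\gamma$ be a closed path at $o$ in $\Gamma$. Let $v$ be a freely reduced word that represents the same element of $G$ as $\gamma$. Then there are a complete complex $Z$ and a morphism $\varphi:\Gamma\to Z$ such that $\varphi(\gamma)$ is homotopic, relative to $o$, to a closed path that reads $v$.
\end{lemma}
\begin{proof}
First we observe that in a complete complex, any path that reads a relator $R=s_1s_2s_3$ is closed and bounds a $2$-cell. This is clear if $R$ is inner. If $R$ is outer, then at least one of $s_1$ and $s_3$ is outer, so the last two or the first two steps of the path form a wedge. The wedge is filled, and as the complex is folded, the remaining step is the third side of the filling triangle. Reversing the path, we get the same for $R^{-1}$.

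Let $w$ be the word read by $\gamma$. In the free group on $E$, we can write
\begin{equation}\label{product}
v=w\prod_{i=1}^ju_iR_i^{\pm1}u_i^{-1}
\end{equation}
with words $u_i$ and relators $R_i\in\cR$. Enlarge $\Gamma$ so that each word $u_iR_i^{\pm1}$ can be read from $o$: for an inner letter, follow the inner edge, and for an outer letter, add a new outer edge leading to a new block. The enlarged graph is admissible. By Lemma~\ref{completion}, it has a morphism $\varphi$ to a complete complex $Z$.

By our first observation, each word $u_iR_i^{\pm1}u_i^{-1}$ is read by a null-homotopic closed path at $o$ in $Z$. So the right hand side of \eqref{product} is read by a closed path homotopic to $\varphi(\gamma)$. In a folded complex, a subpath that reads $ss^{-1}$ traverses an edge and immediately returns along it. Removing such subpaths, we arrive at a closed path that reads $v$.
\end{proof}

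\subsection{Finishing the proof}

Fix an admissible graph $\Gamma$.

To prove part (a), let $a\in E$ represent an element of $H$. This element is represented by a closed path at $o$ in $\Gamma$. Applying Lemma~\ref{enumeration} with $v=a$, we get a complete complex with a loop labelled $a$ at $o$. A sparse complex has no outer loop at $o$, so $a\in A$.

To prove part (b), assume that $K$ is free but $H$ is not. Let $j=\mg(H)$, and choose a surjection $F_j\to H$. Its kernel contains an element $z\ne1$. By (i), the surjection lifts to a homomorphism $\psi:F_j\to\pi_1(\Gamma,o)$. Apply Lemma~\ref{enumeration} to a path representing $\psi(z)$ and to the empty word $v$. We get a complete complex $Z$ and a homomorphism $\varphi_*\psi:F_j\to\pi_1(Z,o)$ that kills $z$, and whose image $J$ maps onto $H$.

By Lemma~\ref{gap} and \eqref{graphgroup}, the group $\pi_1(Z,o)\cong K*F_r$ is free, so $J$ is free as well. Finitely generated free groups are Hopfian, and $J$ is a proper quotient of $F_j$, so its rank is less than $j$. This contradicts $j=\mg(H)$, and finishes the proof of Theorem~\ref{thmdet}.

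\end{document}
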